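\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=purple]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PPAD}{\textsf{PPAD}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\PC}{\textnormal{\textsc{Pure-Circuit}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\sgn}{sgn}

\title{On the Complexity of Rigid-Body Contact\\ with Coulomb Friction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that computing one time step of planar rigid-body dynamics with Coulomb friction is \PPAD-complete. The hardness holds for every fixed positive friction coefficient, at constant accuracy, and for identical discs centered at lattice points. The same construction shows that the classical small-friction condition for efficient solvability is tight up to a constant factor.
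\end{abstract}

{\small\tableofcontents}
\newpage

\section{Introduction}

Rigid bodies with Coulomb friction are the standard model of contact in robotics, computer graphics and granular mechanics. Bodies that touch may push on each other but may not pull or overlap. Friction opposes sliding, with a magnitude of at most $\mu$ times the normal force. The time-stepping methods of \cite{Mor88,ST96,AP97,Jea99} simulate such a system by repeatedly solving one problem: find impulses that obey these rules at all contacts at once. See \cite{Ste00,ABH18} for surveys.

Without friction, this problem is a convex quadratic program. With friction it is nonconvex, but a solution still exists \cite{PT96,AP97}. \emph{Can a solution be found in polynomial time?} The study of such questions goes back to Baraff \cite{Bar91,Bar93}, who proved \NP-completeness for a different formulation, in which solutions may fail to exist. The presumed hardness of friction is now a common reason to replace Coulomb's law by a convex relaxation \cite{Ani06,Tod11}. For the always-solvable formulation, however, we know of neither a polynomial-time algorithm nor a hardness theorem.

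We study this formulation in the plane, and call it the \emph{frictional contact problem} (FCP):
\begin{quote}
The input describes finitely many rigid bodies, the points at which they touch, a friction coefficient $\mu$, and the \emph{free velocity} that each body would have at the end of the step if there were no contacts. The output is a normal impulse and a friction impulse for each contact. After these impulses are applied, no contact may be closing, a contact that is opening must carry no impulse, and friction must obey Coulomb's law. (The formal definition is in Section~\ref{sec:fcp}.)
\end{quote}
The same equations describe \emph{static friction}: the bodies are at rest under given forces and torques, and one asks for the contact forces and the initial accelerations.

\subsection{Our Results}

Our main theorem determines the complexity of the FCP for every positive friction coefficient.

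\begin{theorem}\label{thm:main}
For every rational $\mu>0$ there is a constant $\epsilon>0$ such that computing an $\epsilon$-solution of the FCP with friction coefficient $\mu$ is \PPAD-complete. So is computing an exact solution. The hardness holds even when the bodies are identical uniform discs of unit diameter centered at points of $\Z^2$, and their free velocities come from a finite set that depends only on $\mu$.
\end{theorem}

The hard instances have no joints, no fixed obstacles and no redundant contacts, and all masses are equal. Thus the difficulty is not caused by large mass ratios or by degeneracy. It is also hard to approximate just the outgoing velocities (Section~\ref{sec:together}).

Our second theorem locates the onset of hardness. Let $\kappa$ be the condition number of the \emph{Delassus matrix}, which maps contact impulses to the changes they cause in relative velocities. A classical iteration solves the FCP when $\mu$ is small compared with $1/\sqrt\kappa$. We show that no polynomial-time algorithm can extend this range by more than a constant factor, unless all of \PPAD\ is solvable in polynomial time.

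\begin{theorem}\label{thm:threshold}
There is an absolute constant $C$ such that the following holds for every rational $\mu\in(0,1]$. The hardness in Theorem~\ref{thm:main} holds on instances with $\mu\sqrt\kappa\le C$, whereas instances with $\mu\sqrt\kappa\le 1/2$ can be solved in polynomial time.
\end{theorem}

Only the hardness half of Theorem~\ref{thm:threshold} is new. Our constants are very large, and we have not tried to optimize them. In Appendix~\ref{sec:3d} we extend the hardness to identical balls in three dimensions, both for the exact Coulomb cone and for its usual polyhedral approximations.

\subsection{Related Work}

Baraff \cite{Bar91,Bar93} showed that it is \NP-complete to decide whether a system with contacts that are already sliding admits finite contact forces. Velocity-level formulations remove this inconsistency by allowing impulses, and Lemke's algorithm then finds a solution \cite{ST96,AP97}. Existence for static friction is due to \cite{PT96}, and \cite{ACLM11} gives a fixed-point treatment of the exact cone. These formulations are often described as \NP-hard, by reference to Baraff's theorem or to general complementarity and nonconvex quadratic problems; see, e.g., \cite{KSJP08,Tod11}. Those results give no lower bound for the FCP. Indeed, a total search problem with efficiently checkable solutions is not \NP-hard unless $\NP=\textsf{coNP}$ \cite{MP91}. Solvability by Lemke's algorithm points instead to \PPAD\ \cite{Pap94}, so the membership half of Theorem~\ref{thm:main} is the expected one.

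For small friction, iterating on the friction bounds is a contraction \cite{Has83}. Anitescu and Hart \cite{AH04} analyze a related iteration for rigid bodies, and show that the solution set can be nonconvex for arbitrarily small $\mu$. Reif and Sun \cite{RS03} use frictional mechanisms to simulate Turing machines. Their result concerns an extended motion rather than a single step.

Our reduction builds on an idea of Chen, Chen, Cui, Pires and Stockwell \cite{CCCPS26}, who proved \PPAD-hardness for first-price auctions with correlated priors. An auction affects all of its participants, so it cannot directly serve as a one-way gate. They combine several auctions so that the effects on the input cancel, and use large weights to suppress the remaining two-way effects. We find mechanical counterparts of both steps. We reduce from the \PC\ problem of \cite{DFHM24}, from which we also take the use of two thresholds to purify a bit.

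\section{Technical Overview}

\noindent\textbf{The obstacle: action and reaction.}
Reductions in the style of \cite{DGP09} connect gadgets that read their inputs without disturbing them. Mechanics is reciprocal. The Delassus matrix is symmetric, so one contact influences a second exactly as much as the second influences the first. Letting heavy bodies drive light ones does not solve the problem, because the circuits we must simulate have cycles. The only asymmetry is in Coulomb's law, where the normal impulse limits the friction impulse. We have to turn this into one-way communication in \emph{every} solution, including unintended ones in which parts of the system jam.

\medskip\noindent\textbf{Signals.}
We arrange the discs in horizontal and vertical chains, called \emph{runs}. A signal is the compression of a run. The initial part of each run is squeezed so hard that it moves as one block. If the net push $Y$ on this block is positive, it compresses the rest of the run in proportion to $Y$. If $Y$ is negative, the block moves away and the rest is unloaded. A run therefore computes $\max(Y,0)$.

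\medskip\noindent\textbf{A directed gadget.}
Let a \emph{source} run cross the squeezed part of a \emph{target} run at a shared disc $o$. We spin the two neighbors of $o$ on the source in opposite senses. Like a pair of rollers, they push $o$ along the target, and they grip only as hard as the source is compressed.

The target can react on the source through the friction at its own two contacts with $o$. Since the target is squeezed, both contacts stick. Their friction impulses then act on $o$ in opposite directions and with equal size, however large the compression of the target is. They exert a torque but no net push along the source. This cancellation plays the role of the COPY gadget of \cite{CCCPS26}.

\medskip\noindent\textbf{Suppressing the other interactions.}
The description above ignores the motion of $o$ and the influence of other crossings. We place crossings at distance $\Omega(d)$ from each other. Runs are then heavy, so shared discs move at speed $O(1/d)$, and friction decays exponentially along each run. These bounds use no assumption on which contacts stick or slide. They also show that a crossing without rollers transmits almost nothing, so wires may cross in the plane.

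\medskip\noindent\textbf{Amplification.}
One crossing multiplies a signal by only $\Theta(\mu)$. We therefore replace each run by $K=O(1+1/\mu)$ parallel copies. Because the gadget is directed, a source run can drive $K$ targets with almost no loss, and each target collects pushes from $K$ sources. For $\mu\le1$ the runs have length $O(1/\mu)$, which leads to Theorem~\ref{thm:threshold}.

\section{Preliminaries}

\noindent\textbf{Notation.} We write $x^+=\max(x,0)$, and $x=y\pm\delta$ for $|x-y|\le\delta$. The norm $\|\cdot\|$ is Euclidean. For $\nu\in\R^2$, the vector $\nu^\perp$ is $\nu$ rotated counterclockwise by a right angle. All constants hidden by $O(\cdot)$ are absolute.

\subsection{The Frictional Contact Problem}\label{sec:fcp}

An instance with $n$ degrees of freedom and $m$ contacts consists of a symmetric positive definite mass matrix $M\in\mathbb Q^{n\times n}$, normal and tangential Jacobians $N,T\in\mathbb Q^{m\times n}$, a free velocity $v^*\in\mathbb Q^n$, and a rational $\mu\ge0$. Normal impulses $r\in\R^m$ and friction impulses $f\in\R^m$ determine the velocity $v$, the separation speeds $g$ and the slips $s$ by
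\[
v=v^*+M^{-1}(N^\top r+T^\top f),\qquad g=Nv,\qquad s=Tv.
\]
The \emph{contact law} at a contact $c$ is
\begin{equation}\label{eq:law}
r_c\ge0,\quad g_c\ge0,\quad r_cg_c=0,\qquad |f_c|\le\mu r_c,\quad f_cs_c=-\mu r_c|s_c|.
\end{equation}

\begin{definition}\label{def:solution}
A pair $(r,f)$ is an \emph{$\epsilon$-solution} if, for every contact $c$, the tuple $(r_c,f_c,g_c,s_c)$ is within $\ell_\infty$-distance $\epsilon$ of a tuple that satisfies \eqref{eq:law}. A \emph{solution} is a $0$-solution.
\end{definition}

The contact law implies
\begin{equation}\label{eq:vi}
(f'-f_c)\,s_c\ge0\qquad\text{whenever } |f'|\le\mu r_c.
\end{equation}
In particular $f_cs_c\le0$. Also, $|f_c|<\mu r_c$ implies $s_c=0$, in which case we say that $c$ \emph{sticks}.

Let $H$ be the matrix obtained by stacking $N$ on top of $T$. The Delassus matrix is $W=HM^{-1}H^\top$. We let $\kappa=\lambda_{\max}(W)/\lambda_{\min}(W)$, with $\kappa=\infty$ if $W$ is singular.

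\subsection{Lattice Disc Systems}

Our bodies are discs of diameter $1$, mass $1$ and moment of inertia $1/8$, centered at distinct points of $\Z^2$. Two discs are in contact when their centers are at distance $1$. The motion of the disc at $p$ is described by its velocity $v_p\in\R^2$ and its \emph{spin} $z_p$, which is half its counterclockwise angular velocity. In these coordinates its mass matrix is $\mathrm{diag}(1,1,1/2)$.

Let $c$ be the contact between $p$ and $p+\nu$. The \emph{rim velocity} of $p$ at $c$ is $b_{p,c}=v_p\cdot\nu^\perp+z_p$, and
\[
g_c=(v_{p+\nu}-v_p)\cdot\nu,\qquad s_c=b_{p,c}+b_{p+\nu,c}.
\]
The contact adds $-r_c\nu+f_c\nu^\perp$ to $v_p$ and adds $2f_c$ to $z_p$. The same formulas, with $-\nu$ in place of $\nu$, apply to the other disc.

A \emph{run} is a maximal horizontal or vertical chain of at least two consecutive discs. A disc is \emph{plain} if it lies in exactly one run, and is a \emph{junction} if it lies in two. If $p$ is plain with contacts $c$ and $c'$, then
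\begin{equation}\label{eq:plain}
b_{p,c}=b^*_{p,c}+(f_c-f_{c'})+2(f_c+f_{c'})=b^*_{p,c}+3f_c+f_{c'}.
\end{equation}
Here $b^*$ is the rim velocity under $v^*$, and the impulse of a missing contact is taken to be $0$.

\begin{definition}
A lattice disc system is \emph{$(d,L)$-spaced}, for integers $d,L\ge1$, if every disc lies in a run, every run has at most $L$ discs, and along each run every junction is at distance at least $3d$ from the other junctions and from both ends.
\end{definition}

\begin{lemma}\label{lem:inverse}
In a $(d,L)$-spaced system, $H$ has a right inverse $G$ whose absolute row sums and column sums are $O(L)$.
\end{lemma}
\begin{proof}
Given $(g,s)$, we construct a velocity with these separation speeds and slips. Number the contacts of each run in order, and give its $j$-th disc the velocity $g_1+\dots+g_{j-1}$ along the run. This produces the separation speeds $g$ and determines $v_o$ for every junction $o$. Set $z_o=0$.

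A plain disc still has its transverse velocity and spin available. These do not affect $g$, and their sum and difference set its rim velocities at its two sides independently. Every contact $c$ touches a plain disc. Choose one such disc, set the rim velocity at $c$ of the other disc to $0$ if that disc is plain too, and set the rim velocity of the chosen disc so that the slip is $s_c$. At the free end of a run, use rim velocity $0$.

This defines a linear map with entries $O(1)$. Each output coordinate depends on $O(L)$ input coordinates, and each input coordinate affects $O(L)$ output coordinates.
\end{proof}

The next lemma lets us work with exact solutions of a slightly perturbed instance.

\begin{lemma}\label{lem:cleanup}
Given an $\epsilon$-solution of a $(d,L)$-spaced system, one can compute in polynomial time a pair $(r',f')$ that is an exact solution for some free velocity $\tilde v^*$ with $\|\tilde v^*-v^*\|_\infty=O(L\epsilon)$.
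\end{lemma}
\begin{proof}
The tuples satisfying \eqref{eq:law} form a union of four polyhedra: open, sticking, and sliding in either direction. So for each $c$ we can compute such a tuple $(r'_c,f'_c,g'_c,s'_c)$ within distance $\epsilon$ of the given one. Let $v'$ be the velocity determined by $v^*$ and $(r',f')$. The absolute row sums of $W$ are $O(1)$, so $e=(g',s')-Hv'$ satisfies $\|e\|_\infty=O(\epsilon)$. Take $\tilde v^*=v^*+Ge$.
\end{proof}

\subsection{Pure Circuits}

An instance of \PC\ consists of nodes and gates. Each gate involves three distinct nodes, and each node is an output of exactly one gate. The task is to give each node a value in $\{0,1,\bot\}$ so that all gates are satisfied:
\begin{itemize}
\item A NOR gate has two inputs and one output. If both inputs are $0$, the output is $1$. If some input is $1$, the output is $0$.
\item A PURIFY gate has one input and two outputs. At least one output is in $\{0,1\}$. If the input is in $\{0,1\}$, both outputs equal it.
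\end{itemize}

\begin{theorem}[Theorem 2.1 of \cite{DFHM24}]\label{thm:pc}
\PC\ is \PPAD-complete.
\end{theorem}

We may assume that each node is an input of at most one gate. If a node is used $k>1$ times, replace its uses by the leaves of a binary tree of PURIFY gates rooted at that node. A value in $\{0,1\}$ reaches all leaves, so a solution of the new instance restricts to a solution of the old one.

\section{Proof of Theorem~\ref{thm:main}}

\subsection{The Reduction}\label{sec:construction}

Fix a rational $\mu>0$. We use the constants
\[
K=\lceil 10^7/\mu\rceil,\qquad d=\lceil 10^{10}\mu K\rceil,\qquad D=12dK,\qquad L=22D,\qquad \delta=\frac1{Ld},\qquad \eta=\frac7d .
\]
Given an instance of \PC, we draw it using short segments, replace the segments by discs, and assign free velocities.

\medskip\noindent\textbf{The drawing.}
Number the gates, and separately the nodes, by $1,2,\ldots$. Draw gate $i$ as the segment directed from $(30i,0)$ to $(30i+20,0)$. Its endpoints and midpoint are its three \emph{ports}, with the inputs coming before the outputs.

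Each node $u$ gets a directed \emph{wire}, starting at the port where $u$ is an output. If $u$ is not an input of any gate, the wire is an upward segment of length $4$. Otherwise it goes up to height $10u$, across, and down to the port where $u$ is an input. In the latter case, cut the wire into stretches of length $10$. Replace the middle part of each stretch, of length $2$, by a rectangular detour of depth $1$, directed upward on horizontal stretches and to the right on vertical ones.

Every wire now consists of alternately vertical and horizontal segments with integer endpoints and lengths between $1$ and $8$. Any two collinear segments of the drawing are at distance at least $2$. Indeed, the original parts of the wires use distinct rows and columns congruent to $0$ modulo $10$, and the detours use rows and columns congruent to $1$, $4$ and $6$.

\medskip\noindent\textbf{Tracks.}
Extend every gate segment and wire segment by $1/2$ at both ends, and call the result a \emph{track}. Tracks have length at most $21$, and parallel tracks are disjoint. Each track of a wire \emph{feeds} the next one. The last track of a wire feeds the gate that the wire enters, if there is one. The track of a gate feeds the first track of each of its output wires.

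If one track feeds another, the two are perpendicular and cross at an integer point. On each track, \emph{mark} the point that lies $1/2$ after the last point at which it is fed. A track is fed only before its mark, and feeds other tracks only after its mark. Each track has one of three types:

\begin{center}
\begin{tabular}{llcc}
\toprule
type & tracks of this type & bias $\beta$ & sign $\sigma$\\
\midrule
NOR & the track of a NOR gate & $10^{-3}K$ & $-1$\\
HIGH & the first track of the second output of a PURIFY gate & $-10^{-3}K$ & $+1$\\
LOW & all other tracks & $-10^{-6}K$ & $+1$\\
\bottomrule
\end{tabular}
\end{center}

\noindent\textbf{Discs.}
Replace a horizontal track $[x_1,x_2]\times\{y\}$ by the $K$ runs
\[
\{(i,\;Dy+3dk):\ i\in\Z,\ Dx_1\le i\le Dx_2\},\qquad k=1,\dots,K.
\]
Treat vertical tracks in the same way, with the coordinates exchanged. Each run inherits the direction, bias and sign of its track. Its \emph{marked disc} is the one whose coordinate along the run is $D$ times that of the mark.

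The offsets $3dk$ are at most $D/4$, while ends and marks of tracks lie at half-integers. Hence two crossing tracks produce $K^2$ junctions, and runs of disjoint tracks do not touch. Every junction is at distance at least $D/4$ from the ends and the marked discs of both its runs. The system is $(d,L)$-spaced. Each run has at most $21K$ junctions, and at least $D$ discs before its marked disc.

If one track feeds another, each of their $K^2$ junctions is a \emph{tap}. Its \emph{source} is the run of the feeding track, and its \emph{target} is the other run. All other junctions are \emph{neutral}.

\medskip\noindent\textbf{Free velocities.}
All free velocities and spins are zero, with two exceptions.
\begin{enumerate}
\item \emph{Squeezing.} In the direction of each run, its first disc has free velocity $300K+\beta$ and its marked disc has free velocity $-300K$.
\item \emph{Rollers.} Let $o$ be a tap. Let $\tau$ be the unit direction of its target, multiplied by the sign of the target. For the contact $c$ between $o$ and $p=o+\nu$, define the \emph{drive} $q_c=-\nu^\perp\cdot\tau$. The drives are $+1$ and $-1$ at the two contacts on the source, and $0$ at the two on the target. Set $z_p^*=q_c/2$ and $v_p^*=-(q_c/2)\nu^\perp$.
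\end{enumerate}
In item 2, the free rim velocity of $p$ is $q_c$ at $c$ and is $0$ at its other contact. All other free rim velocities are zero. At a neutral junction we set $q_c=0$ for all four contacts.

\medskip
The construction takes polynomial time. Choose $\epsilon>0$, depending only on $\mu$, so that the perturbation in Lemma~\ref{lem:cleanup} is at most $\delta$. \emph{Until the end of Section~\ref{sec:together}, $(r,f)$ is an arbitrary exact solution for a free velocity that differs from the one above by at most $\delta$ in each coordinate.}

\subsection{Bounds on Every Solution}

We first record the equations along a run. Number its discs $1,\dots,\ell$ in its direction, and let $t$ be the marked disc. Let $x_j$ be the velocity of disc $j$ along the run. Let $r_j$ be the normal impulse between discs $j$ and $j+1$, with $r_0=r_\ell=0$.

At a junction, the friction impulses of the two contacts on the \emph{other} run act along this run. We call their resultant the \emph{push} on this run. Up to sign, it is the difference of the two values of $f$. Let $S_j$ be the sum, over discs $1,\dots,j$, of the free velocities along the run and the pushes, with $S_0=0$. Balance of momentum gives
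\begin{equation}\label{eq:cumulative}
C_j:=x_1+\dots+x_j=S_j-r_j .
\end{equation}
By \eqref{eq:law}, we have $x_1\le\dots\le x_\ell$, and $x_j=x_{j+1}$ whenever $r_j>0$. So $C$ is convex, lies below $S$, and agrees with $S$ at both ends and wherever its slope changes. Therefore \emph{$C$ is the greatest convex minorant of $S$}. This is the familiar description of inelastic collisions on a line; see, e.g., \cite{BG98}.

Next we record the slips. Let $V$ be the maximum of $|x_j|$ over all runs and all $j$, and let $F=\max_c|f_c|$. Both components of the velocity of a junction are bounded by $V$. If $c$ touches no junction and $c',c''$ are its neighbors on its run, then \eqref{eq:plain} gives
\begin{equation}\label{eq:slip1}
s_c=6f_c+f_{c'}+f_{c''}\pm4\delta .
\end{equation}
If $c$ touches a junction $o$ and $c'$ is the next contact away from $o$, then
\begin{equation}\label{eq:slip2}
s_c=3f_c+f_{c'}+2\sum_{a\text{ touches }o}f_a+q_c\pm(V+3\delta).
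\end{equation}

\begin{lemma}\label{lem:apriori}
We have $F\le3$ and $V\le3/d$. If a contact $c$ is at least $k$ steps along its run from every contact that touches a junction, then $|f_c|\le3^{1-k}+\delta$.
\end{lemma}
\begin{proof}
Fix a run, and let $j\ge1$ be the first index with $r_j=0$. Then $x_1=S_j/j$. The first $j$ discs include at most $j/(3d)$ junctions, each with a push of size at most $2F$. Their unperturbed free velocities along the run sum to $300K+\beta\ge0$ if $j<t$, and to $\beta\ge-K$ if $j\ge t\ge D$. Hence
\[
x_1\ge-\frac{2F}{3d}-\frac KD-\delta\ge-\frac{2F+1}{3d}.
\]
Now let $j<\ell$ be the last index with $r_j=0$, so that $x_\ell=(S_\ell-S_j)/(\ell-j)$. The unperturbed free velocities of discs $j+1,\dots,\ell$ sum to at most $0$ if $j\ge1$, and to $\beta\le K$ if $j=0$. The same count gives $x_\ell\le(2F+1)/(3d)$. Since $x$ is nondecreasing,
\begin{equation}\label{eq:VF}
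V\le(2F+1)/(3d).
\end{equation}

At a contact that touches no junction, $f_cs_c\le0$ and \eqref{eq:slip1} imply
\begin{equation}\label{eq:decay}
6|f_c|\le|f_{c'}|+|f_{c''}|+4\delta.
\end{equation}
If such a contact attains $F$, then $F\le\delta$. Otherwise $F$ is attained at a junction. Let $y\in\R^4$ list its four friction impulses. Summing $f_cs_c\le0$ over these four contacts and using \eqref{eq:slip2} gives
\[
3\|y\|^2\le\|y\|\,\big(2F+2+2(V+3\delta)\big).
\]
As $F\le\|y\|$, we get $F\le2+2V+6\delta$ in both cases. Together with \eqref{eq:VF} and $d\ge100$, this yields $F\le3$ and $V\le3/d$. The last assertion follows from \eqref{eq:decay} by induction on $k$.
\end{proof}

\begin{lemma}\label{lem:stick}
On every run, for $1\le j<t$, we have $S_j\ge172K$ and contact $j$ sticks.
\end{lemma}
\begin{proof}
The pushes on a run have total size at most $21K\cdot2F\le126K$. The bias and the perturbation contribute at most $K$ each. So $S_j\ge300K-128K$ for $1\le j<t$, and $S_\ell\le128K$. Convexity gives $C_j\le\max(0,S_\ell)\le128K$. By \eqref{eq:cumulative}, $r_j\ge44K$, and thus $\mu r_j>3\ge F$.
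\end{proof}

\subsection{TAP Gadget}

Let $\phi(x)=\min(1,\mu x)$ for $x\ge0$. This function is nondecreasing, concave and $\mu$-Lipschitz. The \emph{output} of a tap $o$ is
\[
h_o=-\sum_{c\text{ touches }o}q_cf_c .
\]
By the choice of the drives, the push of $o$ on its target is $\sigma h_o$, where $\sigma$ is the sign of the target.

\begin{lemma}\label{lem:tap}
A neutral junction pushes on each of its runs by at most $\eta$ in absolute value. A tap $o$ has the following two properties.
\begin{enumerate}
\item \emph{Directedness:} its push on its source is at most $\eta$ in absolute value.
\item \emph{Transmission:} if $r_{\min}\le r_{\max}$ are the normal impulses at its two contacts on the source, then
\[
\tfrac12\,\phi(r_{\min})-3\eta\ \le\ h_o\ \le\ 2\,\phi(r_{\max}).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the four \emph{arms} of a junction, each consisting of the $d$ nearest contacts in one direction. In this proof, $f,s,q\in\R^{4d}$ are restricted to these contacts, and $q$ is zero except at the four innermost ones. Let $\chi$ be the indicator vector of the four innermost contacts. Let $A$ be the $d\times d$ tridiagonal matrix with diagonal $(3,6,\dots,6)$ and off-diagonal entries $1$. Equations \eqref{eq:slip1} and \eqref{eq:slip2} become
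\begin{equation}\label{eq:star}
s=Qf+q+e,\qquad Q=\mathrm{diag}(A,A,A,A)+2\chi\chi^\top .
\end{equation}
The error $e$ accounts for the velocity of the junction, the perturbation, and the friction at the first contact beyond each arm. Those four contacts are at least $d$ steps from every contact that touches a junction. Hence Lemma~\ref{lem:apriori} and $\delta\le1/(264d^2)$ give
\[
\|e\|\le2V+4\delta\sqrt{4d}+2(3^{1-d}+\delta)\le\eta .
\]
By diagonal dominance $A\succeq2I$, and so $Q\succeq2I$. From $f\cdot s\le0$ we obtain
\[
2\|f\|\le\|q\|+\eta .
\]
At a neutral junction $q=0$, so each push is at most $\sqrt2\,\|f\|\le\eta$. At a tap $\|q\|=\sqrt2$, so $\|f\|\le1$.

\emph{Directedness.} Let $f^1,f^2\in\R^d$ be the friction impulses on the two arms along the target, and let $e^1,e^2$ be the corresponding parts of $e$. These arms lie before the marked disc of the target, so $s$ vanishes on them by Lemma~\ref{lem:stick}. So does $q$. When we subtract their equations in \eqref{eq:star}, the terms from $\chi\chi^\top$ cancel, leaving
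\[
A(f^1-f^2)=e^2-e^1 .
\]
Thus $\|f^1-f^2\|\le\eta$. Up to sign, the push on the source is the first coordinate of $f^1-f^2$.

\emph{Transmission.} We have $h_o=-q\cdot f\le\sqrt2$, and $h_o\le2\mu r_{\max}$ by \eqref{eq:law}. This proves the upper bound. For the lower bound, let $\theta=\phi(r_{\min})$ and $f'=-\theta q$. Then $|f'_c|\le\mu r_c$ for all $c$, so \eqref{eq:vi} gives
\[
0\le(f'-f)\cdot(Qf+q+e)=(f'-f)^\top Qf-2\theta+h_o+(f'-f)\cdot e .
\]
Since $\chi\cdot q=0$, we have $q^\top Qq=6$. Completing the square gives $(f'-f)^\top Qf\le\frac14f'^\top Qf'=\frac32\theta^2$. Also $\|f'-f\|\le3$. Therefore $h_o\ge2\theta-\frac32\theta^2-3\eta\ge\theta/2-3\eta$, because $\theta\le1$.
\end{proof}

\subsection{THRESHOLD Gadget}

The \emph{net input} of a run with bias $\beta$ and sign $\sigma$ is
\[
Y=\beta+\sigma\sum_o h_o ,
\]
where the sum is over the taps whose target is this run. Let $E=22K\eta$.

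\begin{lemma}\label{lem:run}
On every run, $r_j=(1-j/\ell)\,Y^+\pm2E$ for $t\le j\le\ell$.
\end{lemma}
\begin{proof}
All taps whose target is this run lie before disc $t$. By Lemma~\ref{lem:tap}, every other junction pushes on it by at most $\eta$. So for $j\ge t$,
\[
|S_j-Y|\le21K\eta+L\delta\le E .
\]
Define $S'_j=S_j$ for $j<t$ and $S'_j=Y$ for $j\ge t$, and let $C'$ be the greatest convex minorant of $S'$. Taking this minorant preserves order and commutes with adding a constant. Hence $|C_j-C'_j|\le E$, and $r_j=S'_j-C'_j\pm2E$.

By Lemma~\ref{lem:stick}, $S'_j\ge172K\ge|Y|$ for $1\le j<t$. It follows that $C'_j=jY/\ell$ if $Y\ge0$, and $C'_j=\min(j,t)\,Y/t$ if $Y<0$. Indeed, each of these is a convex minorant that agrees with $S'$ at both ends and wherever its slope changes. In both cases $S'_j-C'_j=(1-j/\ell)Y^+$ for $j\ge t$.
\end{proof}

The \emph{level} $X\in[0,1]$ of a track is the average of $\phi(Y^+)$ over its $K$ runs. These runs need not agree with each other. The next lemma shows that every run they feed still sees the same level, up to a constant factor.

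\begin{lemma}\label{lem:level}
Suppose that a track of level $X$ feeds a second track, and fix any run of the second track. The average output $\bar h$ of the $K$ taps from the first track to this run satisfies
\[
X/200-10^{-7}\ \le\ \bar h\ \le\ 2X+10^{-7}.
\]
\end{lemma}
\begin{proof}
Fix one of these taps $o$, and let $Y$ be the net input of its source. The tap lies after the marked disc of the source and at distance at least $D/4$ from its end. So both its contacts $j$ on the source satisfy $j\ge t$ and $1-j/\ell\ge1/100$. By Lemma~\ref{lem:run} and the properties of $\phi$,
\[
\phi(Y^+)/100-2\mu E\ \le\ \phi(r_j)\ \le\ \phi(Y^+)+2\mu E .
\]
Lemma~\ref{lem:tap} now gives $\phi(Y^+)/200-\xi\le h_o\le2\phi(Y^+)+\xi$, where
\[
\xi=3\eta+4\mu E=(3+88\mu K)\cdot\frac7d\le10^{-7}.
\]
Average over the $K$ sources.
\end{proof}

\subsection{Putting Pieces Together}\label{sec:together}

Call a track \emph{off} if its level is $0$ and \emph{on} if its level is $1$. A track is off if $Y\le0$ on all its runs. Since $\mu K\ge10^7$, it is on if $Y/K\ge10^{-7}$ on all its runs.

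\begin{lemma}\label{lem:logic}
\leavevmode
\begin{enumerate}
\item[(a)] A LOW or HIGH track is off if the track feeding it is off, and is on if that track is on.
\item[(b)] If one track feeds both a LOW track and a HIGH track, then the LOW track is on or the HIGH track is off.
\item[(c)] A NOR track is on if both tracks feeding it are off, and is off if one of them is on.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:level} to each run.

(a) If $X=0$, then $Y/K\le10^{-7}-10^{-6}<0$. If $X=1$, then $Y/K\ge5\cdot10^{-3}-10^{-7}-10^{-3}>10^{-7}$.

(b) If $X\ge4\cdot10^{-4}$, then on the LOW track $Y/K\ge2\cdot10^{-6}-10^{-7}-10^{-6}>10^{-7}$. Otherwise, on the HIGH track $Y/K\le8\cdot10^{-4}+10^{-7}-10^{-3}<0$.

(c) If both levels are $0$, then $Y/K\ge10^{-3}-2\cdot10^{-7}>10^{-7}$. If one level is $1$, then $Y/K\le10^{-3}-5\cdot10^{-3}+2\cdot10^{-7}<0$.
\end{proof}

\begin{proof}[Proof of \PPAD-hardness for Theorem~\ref{thm:main}]
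Given an $\epsilon$-solution of the system of Section~\ref{sec:construction}, apply Lemma~\ref{lem:cleanup} and compute the level of every track from the resulting friction impulses. Give a node the value $1$ if the first track of its wire is on, $0$ if that track is off, and $\bot$ otherwise.

By Lemma~\ref{lem:logic}(a), a value in $\{0,1\}$ propagates along the whole wire. Parts (c) and (a) then show that every NOR gate is satisfied. At a PURIFY gate, part (a) copies an input in $\{0,1\}$ to both outputs, and part (b) shows that at least one output is always in $\{0,1\}$. We have solved the \PC\ instance, so hardness follows from Theorem~\ref{thm:pc}.
\end{proof}

In these instances the velocities determine the impulses, since $(r,f)=G^\top M(v-v^*)$. By Lemma~\ref{lem:inverse}, a vector within $\ell_\infty$-distance $\epsilon'$ of the velocity of a solution yields an $O(L\epsilon')$-solution. Hence it is also \PPAD-hard to approximate the velocities to constant accuracy.

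\subsection{Membership in \PPAD}

\begin{lemma}\label{lem:member}
Computing an $\epsilon$-solution of the FCP is in \PPAD, even when $\mu$ and $\epsilon>0$ are given in binary as part of the input.
\end{lemma}
\begin{proof}
We make the contacts slightly compliant. Let $E_0=1+\frac12v^{*\top}Mv^*$ and $\gamma=\epsilon^2/(4E_0)$. For $v\in\R^n$, let $r_c(v)=(-(Nv)_c)^+/\gamma$, and let $f_c(v)$ be the point of $[-\mu r_c(v),\mu r_c(v)]$ nearest to $-(Tv)_c/\gamma$. Omitting the argument $v$, the tuple
\begin{equation}\label{eq:compliant}
(r,\ f,\ Nv+\gamma r,\ Tv+\gamma f)
\end{equation}
satisfies \eqref{eq:law} at every contact. In particular $r\cdot Nv+f\cdot Tv\le-\gamma(\|r\|^2+\|f\|^2)$. So the function $\Phi(v)=M(v-v^*)-N^\top r-T^\top f$ satisfies
\begin{equation}\label{eq:energy}
v\cdot\Phi(v)\ge\tfrac12v^\top Mv-\tfrac12v^{*\top}Mv^*+\gamma(\|r\|^2+\|f\|^2).
\end{equation}

Choose an integer $R>1$ of polynomial bit length with $(R-1)^2>2E_0\max_i(M^{-1})_{ii}$. Then $\frac12v^\top Mv\le E_0$ implies $\|v\|_\infty<R-1$. Let $\Psi(v)$ be the projection of $v-\Phi(v)$ onto the box $[-R,R]^n$. This self-map of the box can be evaluated exactly in polynomial time, and its Lipschitz constant is at most exponential in a polynomial of the input size. For such maps, finding a point with $\|\Psi(v)-v\|_\infty\le\zeta$, where $\zeta$ is given in binary, is in \PPAD\ \cite[Proposition 2.2]{EY10}. Choose $\zeta>0$ with $nR\zeta\le1$ and $\|HM^{-1}\|_\infty\,\zeta\le\epsilon/2$, and let $v$ be such a point.

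If $|\Psi_i(v)|<R$, then $|\Phi_i(v)|\le\zeta$. If $|\Psi_i(v)|=R$, then $v_i\Phi_i(v)\le0$. Hence $v\cdot\Phi(v)\le nR\zeta\le1$, and \eqref{eq:energy} gives
\[
\tfrac12v^\top Mv+\gamma(\|r\|^2+\|f\|^2)\le E_0 .
\]
It follows that $\|\gamma r\|,\|\gamma f\|\le\epsilon/2$ and $\|v\|_\infty<R-1$. So $\Psi(v)$ is in the interior of the box, and $\|\Phi(v)\|_\infty\le\zeta$. The velocity determined by $(r,f)$ is $v-M^{-1}\Phi(v)$. Its separation speeds and slips are therefore within $\epsilon$ of those in \eqref{eq:compliant}.
\end{proof}

\begin{lemma}\label{lem:round}
There is a polynomial $\pi$ such that, for an instance of bit size $B$, an exact solution can be computed in polynomial time from any $2^{-\pi(B)}$-solution.
\end{lemma}
\begin{proof}
For each contact, choose one of the four polyhedra of the contact law that lies within $2^{-\pi(B)}$ of its tuple. Requiring membership in the chosen polyhedra gives a system of linear inequalities in $(r,f)$, of size polynomial in $B$. The given point violates each inequality by at most $(1+\mu)2^{-\pi(B)}$. If the system were infeasible, it would have a Farkas certificate of polynomial size. Every point would then violate some inequality by at least $2^{-\pi_0(B)}$, for a fixed polynomial $\pi_0$. So for large enough $\pi$ the system is feasible, and linear programming solves it.
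\end{proof}

Lemmas~\ref{lem:member} and~\ref{lem:round} complete the proof of Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:threshold}}

\subsection{\PPAD-hardness}

Let $\mu\le1$ and consider the instances of Section~\ref{sec:construction}. We have $\mu K\le10^7+1$, so $d=O(1)$ and $L=O(1/\mu)$. The spectral norm of a matrix is at most the geometric mean of its largest absolute row sum and its largest absolute column sum. Hence $\|H\|=O(1)$, and $\|G\|=O(L)$ by Lemma~\ref{lem:inverse}. Since $G^\top H^\top=I$, every vector $y$ satisfies $\|y\|\le\|G\|\,\|H^\top y\|$. The eigenvalues of $M^{-1}$ are $1$ and $2$, so
\[
\kappa\le2\|H\|^2\|G\|^2=O(L^2)=O(1/\mu^2).
\]
Thus $\mu\sqrt\kappa$ is bounded by an absolute constant.

\subsection{An Algorithm for Small Friction}

We include the classical contraction argument (cf.\ \cite{Has83}) to exhibit the dependence on $\kappa$. For $a\in\R^m_{\ge0}$, let $y(a)=(r(a),f(a))$ minimize $\frac12y^\top Wy+y^\top Hv^*$ subject to $r\ge0$ and $|f_c|\le\mu a_c$ for all $c$. This is a strictly convex quadratic program, so it can be solved in polynomial time. Its optimality conditions are \eqref{eq:law} with $\mu a_c$ in place of $\mu r_c$.

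Compare the minimizers for $a$ and $a'$. At every contact, these conditions give
\[
(r_c-r'_c)(g_c-g'_c)\le0\qquad\text{and}\qquad (f_c-f'_c)(s_c-s'_c)\le\mu(a_c-a'_c)\big(|s'_c|-|s_c|\big).
\]
Let $w=y(a)-y(a')$, so that $Ww=(g-g',s-s')$. Summing over the contacts,
\[
w^\top Ww\le\mu\|a-a'\|\,\|Ww\|\le\mu\|a-a'\|\sqrt{\lambda_{\max}(W)\;w^\top Ww}.
\]
Therefore $\|r(a)-r(a')\|\le\|w\|\le\mu\sqrt\kappa\,\|a-a'\|$.

If $\mu\sqrt\kappa\le1/2$, iterate $a\mapsto r(a)$ from $a=0$, rounding to polynomially many bits after each step. After a number of steps polynomial in the input size and $\log(1/\epsilon)$, we have $\mu\|r(a)-a\|\le\epsilon$. Then $y(a)$ is an $\epsilon$-solution, because changing $f_c$ by at most $\mu|r_c-a_c|$ restores \eqref{eq:law}. Lemma~\ref{lem:round} turns it into an exact solution. This proves Theorem~\ref{thm:threshold}.

\bigskip\noindent\textbf{AI Methodology.}
This paper, including its proofs, was written by an AI model. The proofs have not been machine-checked. The account of the mechanics literature is from memory, and no proof depends on it.

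\appendix
\section{\PPAD-hardness in Three Dimensions}\label{sec:3d}

In three dimensions, a contact has a friction impulse $(f_c,k_c)\in\R^2$ and a slip $(s_c,w_c)\in\R^2$. Fix a compact convex set $\mathcal F\subset\R^2$ that is symmetric in each coordinate and whose largest first coordinate is a rational $\mu>0$. The friction part of \eqref{eq:law} is replaced by the requirement that $(f_c,k_c)$ minimize the inner product with $(s_c,w_c)$ over $r_c\mathcal F$. Approximate solutions are defined as in Definition~\ref{def:solution}. A disc $\mathcal F$ gives the exact Coulomb cone. A symmetric polygon gives the usual pyramid and box models.

\begin{theorem}
For every such $\mathcal F$ there is a constant $\epsilon>0$ for which computing an $\epsilon$-solution in three dimensions is \PPAD-hard, even for identical balls centered at points of $\Z^2\times\{0\}$.
\end{theorem}
\begin{proof}
Replace each disc of Section~\ref{sec:construction} by a ball of diameter $1$, mass $1$ and moment of inertia $1/8$ about every axis through its center. A hollow ball with a suitable wall thickness has these parameters. Keep the free velocities. At each contact, take the first tangent direction in the plane and the second perpendicular to it.

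The equations of motion decouple. The pair $(g,s)$ depends on $(r,f)$ exactly as in the planar system, and $w=W^\perp k$ for a matrix $W^\perp$. A unit impulse perpendicular to the plane, applied to a ball at its contact in direction $\nu'$, changes its perpendicular surface velocity at the contact in direction $\nu$ by $1+2\,\nu\cdot\nu'$. This equals $3$, $1$ or $-1$. Every contact shares a ball with at most four other contacts. So $W^\perp$ has diagonal entries $6$, and the other entries in each row have absolute sum at most $4$.

Take an $\epsilon$-solution, and use primes for nearby tuples that satisfy the contact law. Then $\|w'-W^\perp k'\|_\infty\le11\epsilon$. The symmetry of $\mathcal F$ implies $k'_cw'_c\le0$. At a contact that maximizes $|k'_c|$, this gives $2|k'_c|\le11\epsilon$. Hence $\|k'\|_\infty\le6\epsilon$ and $\|w'\|_\infty\le71\epsilon$.

We have $|f'_c|\le\mu r'_c$, and the points $(\pm\mu r'_c,0)$ lie in $r'_c\mathcal F$. Comparing $(f'_c,k'_c)$ with these points yields
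\[
|s'_c|\cdot\big(\mu r'_c+f'_c\sgn s'_c\big)\le|k'_cw'_c|\le(21\epsilon)^2 .
\]
Both factors on the left are nonnegative, so one of them is at most $21\epsilon$. If it is the first, replace $s'_c$ by $0$. Otherwise replace $f'_c$ by $-\mu r'_c\sgn s'_c$. The resulting tuple $(r'_c,f'_c,g'_c,s'_c)$ satisfies \eqref{eq:law}. So $(r,f)$ is a $22\epsilon$-solution of the planar system, and Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
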